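\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmN}{\mathrm{N}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\one}{\mathbf{1}}
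\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Skein Modules at Roots of Unity]{Skein Modules of Closed 3-Manifolds at Roots of Unity from Small and Unrolled Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all the fibers, over the $\SL_2$ character scheme, of the Kauffman bracket skein module of a closed 3-manifold $M$ at a root of unity of order $r$ or $2r$, with $r \geq 3$ odd. The skein module is a line bundle if and only if $b_1(M) \leq 1$. When $b_1(M) \geq 2$, its fibers at central characters have dimension two. They are detected by the Witten-Reshetikhin-Turaev invariant and by a limit of CGP invariants, which extends the renormalized Hennings invariant to links without projective colors.
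\end{abstract}

\maketitle

At a root of unity of order $r$ or $2r$, with $r$ odd, the Kauffman bracket skein module of a closed 3-manifold $M$ is a module over the coordinate ring of the $\SL_2$ character scheme $\calX(M)$ \cite{BW16,L15}. This paper is concerned with the problem of computing its fibers, known as \textit{reduced skein modules}, and of deciding when it is a line bundle. At an irreducible character the fiber has dimension one by work of Frohman, Kania-Bartoszynska, and L\^e \cite{FKL23}, and the module is locally free by \cite{FFK24}. At a non-central abelian character, Detcherry shows that the fiber is non-zero \cite{De}, and Karuo and Korinman obtain dimension one \cite{KK22}. Results of this kind are the main tool for counting dimensions of generic skein modules in \cite{DKS23}. There remain the central characters, which carry the Witten-Reshetikhin-Turaev (WRT) invariants. For these, dimension one is obtained in \cite{KK22} when $\calX(M)$ is finite and reduced and the skein module is tame, and the preprint \cite{K25} asserts that the skein module is a line bundle in general. Theorem \ref{T:main} settles the problem with a different answer: the skein module is a line bundle exactly when $b_1(M) \leq 1$, and otherwise its central fibers have dimension two. In particular, the assertion of \cite{K25} already fails for $(S^1 \times S^2) \# (S^1 \times S^2)$, whose character scheme is $\C^3$. Remark \ref{R:checks} explains the discrepancy.

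Our approach comes from the comparison of small and unrolled quantum groups by De Renzi, Geer, and Patureau-Mirand \cite{DGP20}. They show that transparent morphisms factor through one-dimensional modules, and they deduce that the Costantino-Geer-Patureau (CGP) invariant specializes, at the zero cohomology class, to the renormalized Hennings invariant. In skein theoretic terms, this says that graphs with a projective edge behave at the trivial character just as they do at nearby abelian characters. We show that such graphs are governed by a line bundle on the whole of $\calX(M)$, and that the rest of the skein module is seen only by WRT invariants. How the two pieces fit together depends on the singularity at the zero class of the CGP invariant of a graph with no projective edge. Our second result, Theorem \ref{T:CGP}, describes this singularity. For $b_1(M) = 1$ it is a pole of order at most two whose leading coefficient is given by the WRT invariant, while for $b_1(M) \geq 2$ it is removable, and the limit is the second invariant mentioned above.

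\section{Overview of skein modules and quantum invariants}

In this section we fix our notation, recall the constructions we need, and state our results. Manifolds are oriented, and $M$ is always a closed connected 3-manifold.

\subsection{Quantum $\sltwo$ and tilting modules}

Let $r \geq 3$ be odd, and set $\zeta := e^{\pi i/r}$, $q := \zeta^2$, $[s] := (q^s - q^{-s})/(q - q^{-1})$, and $G := \SL_2(\C)$. Let $U$ be Lusztig's divided power quantum group of $\sltwo$ at $q$, and let $\bar{U}$ be the small quantum group, in which $E^r = F^r = 0$ and $K^r = 1$. We denote with $\calC$ the category of finite-dimensional $U$-modules of type 1. It is ribbon, with pivotal element $K$, and with the Cartan part of the R-matrix acting on weights $m,n$ by $(-\zeta)^{mn}$. Since $(-\zeta)^r = 1$, restriction to $\bar{U}$ is a ribbon functor. By the quantum Frobenius homomorphism, locally finite $U$-modules with trivial $\bar{U}$-action are the same as rational $G$-modules, and so they are semisimple.

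For $1 \leq s \leq r$ let $V_s$ be the simple module of highest weight $s-1$, and set $V := V_2$ and $\St := V_r$. The category $\calT \subset \calC$ of \textit{tilting modules} consists of the direct summands of sums of tensor powers of $V$. A module is \textit{even} or \textit{odd} if all its weights are. Projective objects of $\calC$ coincide with injective ones, and they form the ideal of $\calT$ generated by $\St$. The projective cover $P$ of the unit $\one$ is even, it is also the injective hull of $\one$, and it keeps both properties over $\bar{U}$. We fix non-zero morphisms
\[
 \varepsilon : P \to \one, \qquad \iota : \one \to P,
\]
which satisfy $\varepsilon \circ \iota = 0$. If $\rmT_r$ is the Chebyshev polynomial defined by $\rmT_r(y + y^{-1}) = y^r + y^{-r}$, then in the split Grothendieck ring of $\calT$ we have
\begin{equation}\label{E:z}
 z := \rmT_r(V)^2 - 4 = \St^2 \cdot (V^2 - 4).
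\end{equation}

A $V$-colored meridian determines the Casimir element $C \in \bar{U}$, which acts on $V_s$ by $q^s + q^{-s}$. Kerler's description of the center \cite{K95}, see also Section 2.1 of \cite{CKS09}, gives
\begin{equation}\label{E:center}
 Z(\bar{U}) = \C[C] + \frakn, \qquad \frakn^2 = 0,
\end{equation}
where $\frakn$ is the nilradical of $Z(\bar{U})$.

\subsection{Skein modules and character schemes}\label{Subs:skein}

By a \textit{graph} we mean a $\calT$-colored ribbon graph. A graph is \textit{even} if all its colors are, and it is \textit{admissible} if one of its colors is projective. We denote with $\Sk(M)$ the vector space spanned by graphs in $M$, modulo isotopy and the relations which hold inside balls under the Reshetikhin-Turaev functor $F$. This is the Kauffman bracket skein module at $A = \zeta$: a link with $k$ components corresponds to $(-1)^k$ times the same link colored with $V$, see \cite{T17} for the sign.

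We set $\calR(Y) := \Hom(\pi_1(Y),G)$, as an affine scheme, and we define $\calX(M)$ by $\calO(\calX(M)) := \calO(\calR(M))^G$. We do not assume these schemes to be reduced. Thanks to \cite{BW16,L15,PS00}, $\Sk(M)$ is an $\calO(\calX(M))$-module, where the trace function $\tr_\gamma$ of a knot $\gamma$ acts by adding a copy of $\gamma$ colored with $\rmT_r(V)$. In particular, $z_\gamma := \tr_\gamma^2 - 4$ acts by adding the $z$-colored knot $\gamma(z)$. The \textit{fiber} of $\Sk(M)$ at a character $\chi$ with maximal ideal $\frakm_\chi$ is $\Sk(M)/\frakm_\chi \Sk(M)$.

A character is \textit{central} if it comes from a homomorphism to $\{ \pm 1 \}$. The group $H^1(M;\Z/2\Z)$ acts compatibly on $\Sk(M)$ and on $\calX(M)$ by changes of sign, and it permutes central characters simply transitively. Therefore, it is enough to study the trivial character $\chi_0$, whose ideal we denote with $\frakm$.

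\subsection{WRT and Hennings invariants}\label{Subs:Hennings}

Let $L \subset S^3$ be a surgery presentation of $M$ whose linking matrix has $\sigma_+$ positive and $\sigma_-$ negative eigenvalues. Let $\Omega := \sum_s [s] \cdot V_s$, where $s$ runs over odd integers with $1 \leq s < r$. Let $F_\lambda$ be the functor of \cite{DGP18}, which evaluates \textit{red} components with the right integral $\lambda$ of $\bar{U}$ and the remaining \textit{blue} ones as $F$ does. The $\mathrm{SO}(3)$ WRT invariant and the Hennings invariant of a graph $T \subset M$ are
\[
 \tau(M,T) := \frac{F(L(\Omega) \cup T)}{\Delta_{+\Omega}^{\sigma_+} \Delta_{-\Omega}^{\sigma_-}}, \qquad
 \rmH(M,T) := \frac{F_\lambda(L \cup T)}{\Delta_{+\lambda}^{\sigma_+} \Delta_{-\lambda}^{\sigma_-}},
\]
where $L$ is red in the second formula, and where the coefficients $\Delta_\pm$ are the values of the $\pm 1$-framed unknots. Both are linear forms on $\Sk(M)$. A closed blue component contributes through its class in the Grothendieck ring of $\bar{U}$, where $\rmT_r(V) = 2$. Thus, both forms vanish on $\frakm \Sk(M)$. The form $\tau$ also vanishes on admissible graphs. If $T_0 \subset M$ consists of one $\Omega$-colored meridian for each component of $L$, then
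\begin{equation}\label{E:T0}
 \tau(M,T_0) \neq 0,
\end{equation}
because $L \cup T_0$ is a surgery presentation of $S^3$.

If $T$ is admissible, we can cut it along a projective edge, apply $F_\lambda$, and take the modified trace $\rmt$. The result is denoted $F'_\lambda(L \cup T)$, and the \textit{renormalized Hennings invariant} of \cite{DGP18} is
\[
 \rmH'(M,T) := \calD^{-1-b_1(M)} \frac{F'_\lambda(L \cup T)}{\Delta_{+\lambda}^{\sigma_+} \Delta_{-\lambda}^{\sigma_-}}, \qquad \calD^2 = \Delta_{+\lambda} \Delta_{-\lambda}.
\]
It does not depend on the edge we cut, so it respects those skein relations which leave part of a projective edge untouched. We will use two more facts from \cite{DGP18}. First, $\rmt_P(\iota \circ \varepsilon) \neq 0$. Second, for every projective $Q$, the $Q$-colored circle $\{ * \} \times S^1$ satisfies
\begin{equation}\label{E:S2S1}
 \rmH'(S^2 \times S^1, Q) = \dim_\C \Hom_{\bar{U}}(\one,Q).
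\end{equation}

\subsection{CGP invariants}\label{Subs:CGP}

Let $\calC^H$ be the ribbon category of weight modules over the unrolled quantum group of $\sltwo$ at $q$, as in \cite{DGP20}. It is graded by $\C/2\Z$, with critical set $\frac{1}{2}\Z/2\Z$, and the Cartan part of its R-matrix acts on weights $m,n$ by $e^{\pi i mn/r}$. Restriction is a pivotal functor $\calC \to \calC^H$. It preserves braidings, except for a sign when both modules are odd, and it sends even modules to degree zero.

For a graph $T$ colored by objects of degree zero and for $\omega \in H^1(M;\C)$, we denote with $\rmN(M,T,\omega)$ the CGP invariant \cite{CGP14} associated with the reduction of $\omega$ modulo $2\Z$. It is defined if $T$ has a projective edge, or if the representation
\[
 \rho_\omega := \mathrm{diag}(e^{2\pi i \omega}, e^{-2\pi i \omega})
\]
is not central. In the second case, handle slides produce a \textit{computable} presentation $L$, meaning that $\omega \notin \frac{1}{2}\Z$ on every meridian. Each component is then labeled with the Kirby color of the corresponding degree, and
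\[
 \rmN(M,T,\omega) = c_L F'_{\calC^H}(L \cup T),
\]
where $F'_{\calC^H}$ is the renormalized graph invariant and $c_L$ is a normalization depending only on the linking matrix. In the first case, the same formula applies after a projective stabilization of fixed generic index, see Section 3.1 of \cite{DGP20}. Computability is an open condition on $\omega$. Furthermore, the modules appearing in Kirby colors, their braidings, and their modified dimensions depend holomorphically on the highest weight. Therefore, $\rmN(M,T,\omega)$ is holomorphic in $\omega$ wherever it is defined.

\begin{theorem}[Theorem 1.4 of \cite{DGP20}]\label{T:DGP}
 For coherent choices of square roots in the normalizations, every even admissible graph $T \subset M$ satisfies $\rmN(M,T,0) = \rmH'(M,T)$.
\end{theorem}

\subsection{Main results}

The first result describes the skein module locally at every point of the character scheme.

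\begin{theorem}\label{T:main}
 The $\calO(\calX(M))$-module $\Sk(M)$ is finitely generated, and:
 \begin{enumerate}
  \item It is locally free of rank one at every non-central character;
  \item If $b_1(M) \leq 1$, it is locally free of rank one at every central character;
  \item If $b_1(M) \geq 2$, its fiber at every central character has dimension two.
 \end{enumerate}
 In particular, $\Sk(M)$ is a line bundle on $\calX(M)$ if and only if $b_1(M) \leq 1$. If $b_1(M) \geq 2$ and $\calX(M)$ is normal at $\chi_0$, then $\Sk(M)$ is the direct sum of a line bundle and of one copy of the residue field of each central character.
\end{theorem}

An automorphism of $\C$ takes $\zeta$ to any other root of order $2r$, and a spin structure identifies the skein modules at $A$ and at $-A$ \cite{B99}. Thus, Theorem \ref{T:main} holds at all roots of unity of order $r$ or $2r$.

The second result identifies the central fibers in terms of quantum invariants. If $\rho_\omega$ is not central, then $\rmN(M,\cdot,\omega)$ extends from even graphs to a linear form $\rmN_\omega$ on $\Sk(M)$, see Lemma \ref{L:N_omega}.

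\begin{theorem}\label{T:CGP}
 \begin{enumerate}
  \item If $b_1(M) \geq 2$, then $\rmN_0(T) := \lim_{\omega \to 0} \rmN_\omega(T)$ exists for every $T \in \Sk(M)$, and it equals $\rmH'(M,T)$ for even admissible graphs. The forms $\rmN_0$ and $\tau(M,\cdot)$ are a basis of the dual of $\Sk(M)/\frakm \Sk(M)$.
  \item There exists $c \in \C^*$, depending only on $r$, such that, if $b_1(M) = 1$ and $\omega$ generates $H^1(M;\Z)$, then every $T \in \Sk(M)$ satisfies
  \[
   \lim_{t \to 0} \sin^2(2\pi t) \rmN_{t\omega}(T) = c \left| \Tor H_1(M;\Z) \right| \tau(M,T).
  \]
 \end{enumerate}
\end{theorem}

The model for the second formula is the residue formula for knots in $S^3$ of \cite{CGP15}. We also obtain the following consequence, which turns the upper bound of \cite{DKS23} into an equality for finitely generated skein modules, whether or not $\calX(M)$ is reduced.

\begin{corollary}\label{C:finite}
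 If $\calX(M)$ is finite, then $\dim_\C \Sk(M) = \dim_\C \calO(\calX(M))$. If the Kauffman bracket skein module of $M$ over $\Q[A^{\pm 1}]$ is finitely generated, then its rank is $\dim_\C \calO(\calX(M))$.
\end{corollary}

\section{The line bundle of admissible graphs}

In this section we construct a line bundle $\calL$ on $\calX(M)$ and a map $\calL \to \Sk(M)$ which is an isomorphism away from central characters. The use of Heegaard splittings follows \cite{GJS23,CL22}. Invertibility statements over the representation scheme, closely related to the first step of Proposition \ref{P:invertible}, appear in \cite{Ki24,K25}.

\subsection{Stated skein modules}

Let $Y$ be a connected 3-manifold with a marked arc in its boundary. For $X \in \calT$, let $\Sk(Y;X)$ be the skein module of graphs in $Y$ with a single incoming endpoint of color $X$ on the marking. It is contravariant in $X$, and we write $T \circ f$ for the result of attaching a coupon $f$ to the endpoint of $T$. The \textit{stated skein module} of $Y$ is the locally finite $U$-module
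\[
 \bbS(Y) := \Big( \bigoplus_{X \in \calT} \Sk(Y;X) \otimes X \Big) \Big/ \big\langle (T \circ f) \otimes x - T \otimes f(x) \big\rangle.
\]
Up to signs, which are fixed by a spin structure, this is the module of \cite{L18,BL22}. There is a natural map $\Sk(Y;X) \to \Hom_U(X,\bbS(Y))$. It is an isomorphism when $Y$ is a handlebody, see Proposition \ref{P:handlebody}.

Let $\Sigma$ be a surface of genus $g \geq 1$ with one boundary component. We mark a vertical arc of $\partial \Sigma \times I$, so that stacking makes $\calA := \bbS(\Sigma \times I)$ into a $U$-module algebra. We collect the known results we need in a single statement.

\begin{theorem}\label{T:known}
 \begin{enumerate}
  \item The module $\bbS(Y)$ carries a $U$-equivariant action of $\calO(\calR(Y))$ which is natural under embeddings, and for which $\tr_\gamma$ acts as in Subsection \ref{Subs:skein}. For $Y = \Sigma \times I$, it embeds $\calO(\calR(\Sigma))$ in the center of $\calA$.
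  \item If $H$ is a handlebody of genus $g$, then $\bbS(H)$ is projective of rank $r^{3g}$ over $\calO(\calR(H)) = \calO(G^g)$.
  \item The algebra $\calA$ is Azumaya of rank $r^{6g}$ over an open subset of $\calR(\Sigma)$ which contains all representations with trivial holonomy along $\partial \Sigma$.
 \end{enumerate}
\end{theorem}

The first statement is the Chebyshev-Frobenius homomorphism of \cite{KQ19,BL22}. The second one holds because $\bbS(H) \cong \calO_q(G)^{\otimes g}$, and because $\calO_q(G)$ is projective of rank $r^3$ over $\calO(G)$ \cite{DL94}. The third one is Theorem 1.1 of \cite{GJS19}, combined with the identification of $\calA$ with the moduli algebra of $\Sigma$ \cite{F20}.

Let $M^\circ$ be the complement of an open ball $B \subset M$. It is obtained from a handlebody $H$ of genus $g \geq 1$ by attaching 2-handles along curves $\beta_1,\ldots,\beta_g$ which lie in the complement $\Sigma$ of a disc of $\partial H$. Stacking $\Sigma \times I$ onto $H$ makes $\bbS(H)$ into a left $\calA$-module. We join each $\beta_i$ to the marking by an arc in $\Sigma$. The $V$-colored strand which follows this arc, runs along $\beta_i$, and comes back defines a morphism $b_i : V^* \otimes V \to \calA$. The trivial strand with the same endpoints defines a morphism $b_0$. For $Y = H$ or $Y = \Sigma \times I$, we set
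\[
 d_Y : \bigoplus_{i=1}^g V^* \otimes V \otimes \bbS(Y) \to \bbS(Y), \qquad (\xi_i \otimes y_i)_i \mapsto \sum_{i=1}^g (b_i - b_0)(\xi_i) \cdot y_i.
\]
We denote with $Y_\beta$ the result of attaching 2-handles along the curves $\beta_i$, which we place on the top face when $Y = \Sigma \times I$.

\begin{lemma}\label{L:handles}
 We have $\Sk(Y_\beta;X) = \coker \Hom_U(X,d_Y)$ for every $X \in \calT$, and $\bbS(Y_\beta) = \coker d_Y$.
\end{lemma}

\begin{proof}
 Since $V$ generates $\calT$, general position shows that $\Sk(Y_\beta;X)$ is the quotient of $\Sk(Y;X)$ by all differences $T' - T$, where $T'$ is obtained from $T$ by a band sum of a $V$-colored strand with some $\beta_i$. Let us move the end of the band along the chosen arc until it reaches the marking, and cut it there. We get a graph with two more endpoints, from which we recover $T'$ by attaching $b_i$, and $T$ by attaching $b_0$. Conversely, every graph with two more endpoints determines a band sum in this way. By Proposition \ref{P:handlebody} and duality, such graphs span $\Hom_U(X,V^* \otimes V \otimes \bbS(Y))$. This proves the first claim. It also shows that the kernel of the surjection $\bbS(Y) \to \bbS(Y_\beta)$ is contained in the image of $d_Y$. The opposite inclusion holds because $b_i$ and $b_0$ are isotopic in $Y_\beta$.
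\end{proof}

We have $H_\beta = M^\circ$, while $H' := (\Sigma \times I)_\beta$ is a handlebody of genus $g$. By Lemma \ref{L:handles}, $\bbS(H')$ is a right $\calA$-module and
\begin{equation}\label{E:Heegaard}
 \bbS(M^\circ) = \bbS(H') \otimes_\calA \bbS(H).
\end{equation}

\subsection{Invertibility}

We set
\[
 \calL := \Sk(M^\circ;P).
\]
The next proof runs parallel to the proof of relative modularity in \cite{DGP20}. We first find a one-dimensional module on which $\bar{U}$ acts trivially, and then we show that its weight for the unrolled quantum group is zero.

\begin{proposition}\label{P:invertible}
 The action of $\bar{U}$ on $\bbS(M^\circ)$ is trivial, and
 \[
  \calL = \Hom_U(P,\bbS(M^\circ)) \cong \bbS(M^\circ)^G
 \]
 is an invertible $\calO(\calX(M))$-module.
\end{proposition}

\begin{proof}
 By van Kampen's theorem, $\calR(M)$ is the scheme theoretic intersection of $\calR(H)$ and $\calR(H')$ in $\calR(\Sigma)$. Therefore, we can restrict all three terms on the right of \eqref{E:Heegaard} to $\calR(M)$. By Theorem \ref{T:known}, $\calA$ becomes an Azumaya algebra of rank $r^{6g}$, while $\bbS(H)$ and $\bbS(H')$ become modules which are locally free of rank $r^{3g}$. Hence $\calA$ becomes the endomorphism algebra of $\bbS(H)$, and Morita theory shows that $\bbS(M^\circ)$ is an invertible $\calO(\calR(M))$-module. It also shows that, for every $\rho \in \calR(M)$, the pairing between fibers
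 \begin{equation}\label{E:pairing}
  \bbS(H')|_\rho \otimes \bbS(H)|_\rho \to \bbS(M^\circ)|_\rho
 \end{equation}
 is non-degenerate.

 The action of $\bar{U}$ on $\bbS(M^\circ)$ is $\calO(\calR(M))$-linear, so it is given by an algebra homomorphism from $\bar{U}$ to the commutative ring $\calO(\calR(M))$. This kills $E$ and $F$, because $q^2 \neq 1$. Then $K^2 = 1$, and so $K = 1$, because $r$ is odd. Thus, $\bbS(M^\circ)$ is a $G$-equivariant line bundle on $\calR(M)$. Since $P$ is the projective cover of $\one$, Lemma \ref{L:handles} gives the displayed description of $\calL$.

 We claim that, if $\rho$ has closed orbit, then its stabilizer acts trivially on $\bbS(M^\circ)|_\rho$. If $\rho$ is irreducible, the stabilizer is $\{ \pm 1 \}$, and the claim holds because all weights of $\bbS(H)$ are even. If $\rho$ is central, the claim holds because $G$ has no non-trivial character. Otherwise we can suppose $\rho$ is diagonal, with the diagonal torus as its stabilizer. In this case the three fibers in \eqref{E:pairing} are graded by weights, and the pairing respects the grading. The restriction of $\bbS(H)$ to the connected set $(\C^*)^g$ of diagonal representations of $\pi_1(H)$ is a graded vector bundle, so all its fibers have the same graded dimension. The fiber at the trivial representation is an object of $\calC$, so this graded dimension is symmetric with respect to zero. The same applies to $H'$. Since \eqref{E:pairing} is non-degenerate, $\bbS(M^\circ)|_\rho$ has weight zero, as claimed.

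 It follows that there is a nowhere vanishing invariant section over the orbit of $\rho$. Since $G$ is reductive, it extends to some $s \in \bbS(M^\circ)^G$. The zero set of $s$ is closed, $G$-stable, and disjoint from the orbit, so some invariant function $f$ vanishes on it while $f(\rho) \neq 0$. After inverting $f$, the section $s$ is an invariant basis of $\bbS(M^\circ)$, and hence a basis of $\calL$. Every closed point of $\calX(M)$ comes from a closed orbit, so $\calL$ is invertible.
\end{proof}

\subsection{Comparison with the skein module}

Removing a ball does not change the skein module, so $\Sk(M) = \Sk(M^\circ;\one)$. We obtain $\calO(\calX(M))$-linear maps
\[
 \varphi : \calL \to \Sk(M), \quad y \mapsto y \circ \iota, \qquad
 \psi : \Sk(M) \to \calL, \quad T \mapsto T \circ \varepsilon,
\]
which satisfy $\varphi \circ \psi = 0$.

\begin{lemma}\label{L:cokernel}
 The image of $\varphi$ is the span of admissible graphs. Its cokernel is the direct sum of the residue fields of the central characters, and the summand at $\chi_0$ is detected by $\tau$.
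\end{lemma}

\begin{proof}
 Every graph of the form $y \circ \iota$ is admissible. Conversely, let $T$ have an edge of projective color $Q$, and let us pull a small arc of this edge into $B$. Then $T = T' \circ \mathrm{coev}_Q$ with $T' \in \Sk(M^\circ;Q \otimes Q^*)$. Since $Q \otimes Q^*$ is injective, we have $\mathrm{coev}_Q = j \circ \iota$ for some $j : P \to Q \otimes Q^*$, and so
 \begin{equation}\label{E:pull}
  T = \varphi(T' \circ j).
 \end{equation}

 The rest is standard. The cokernel is the skein module for the semisimple quotient of $\calT$, whose simple objects are $V_1,\ldots,V_{r-1}$. The even ones form the $\mathrm{SO}(3)$ modular category. The skein module of $M$ for a semisimple modular category has dimension one, see \cite{S00}: adding an $\Omega$-colored surgery link, or its dual link, defines maps between the skein modules of $M$ and of $S^3$ which are inverse to each other up to a scalar. Every odd simple object is the product of an even one with $V_{r-1}$, which is transparent, has trivial twist, and has square $\one$. A $V_{r-1}$-colored link therefore depends, up to sign, only on its class in $H_1(M;\Z/2\Z)$. Thus, the dimension of $\coker \varphi$ is at most $|H_1(M;\Z/2\Z)|$. On the other hand, by \eqref{E:T0}, $\tau$ is a non-zero form on the fiber of $\coker \varphi$ at $\chi_0$. Changes of sign give such a form at each of the $|H_1(M;\Z/2\Z)|$ central characters.
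\end{proof}

\begin{proposition}\label{P:non-central}
 The map $\varphi$ is an isomorphism locally at every non-central character.
\end{proposition}

\begin{proof}
 Let $\rho$ be semisimple and not central. The Zariski closure of its image is reductive, so it contains a non-central semisimple element. Hence there is a knot $\gamma \subset \Sigma \times I$ with $z_\gamma(\rho) \neq 0$. We will show that $\varphi$ is an isomorphism after inverting $z_\gamma$.

 Let us extend $\iota$ to an exact sequence $0 \to \one \to P \to P'$ with $P'$ projective, and set
 \[
  \Theta(W) := \coker \big( \Hom_U(P',W) \to \Hom_U(P,W) \big)
 \]
 for every locally finite $U$-module $W$. The functor $\Theta$ is right exact. Composition with $\iota$ defines a natural map $\Theta(W) \to \Hom_U(\one,W)$, which is an isomorphism when $W$ is injective. The morphism $P \to P'$ takes values in the radical of $P'$: otherwise $P$ would map onto an indecomposable summand of $P'$, hence isomorphically, which is impossible because $\iota$ is killed. Since $\bbS(M^\circ)$ is semisimple, this implies
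 \[
  \calL = \Theta(\bbS(M^\circ)) = \coker \Theta(d_H).
 \]
 By Lemma \ref{L:handles}, $\varphi$ is then the natural map from $\coker \Theta(d_H)$ to $\coker \Hom_U(\one,d_H)$. It is enough to show that the source and the target of $d_H$ become injective after inverting $z_\gamma$.

 By \eqref{E:z}, $\gamma(z)$ is a combination of admissible graphs in $\Sigma \times I$. Arguing as for \eqref{E:pull}, we see that $z_\gamma : \one \to \calA$ factors through $\iota$. Therefore, multiplication by $z_\gamma$ is a composition
 \[
  \bbS(H) \to P \otimes \bbS(H) \to \calA \otimes \bbS(H) \to \bbS(H)
 \]
 of $U$-linear maps which commute with the central element $z_\gamma$. Thus, $\bbS(H)[z_\gamma^{-1}]$ is a retract of the injective module $P \otimes \bbS(H)[z_\gamma^{-1}]$. Its tensor product with $V^* \otimes V$ is injective too.
\end{proof}

\section{Central characters}

In this section we study $\varphi$ near $\chi_0$, and we prove our main results. The three cases $b_1(M) = 0$, $b_1(M) = 1$, and $b_1(M) \geq 2$ are treated separately. All of them rely on an explicit description of the fiber of $\calL$ at $\chi_0$.

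\subsection{The trivial fiber of $\calL$}

Let us draw $y \in \calL$ and a red surgery presentation $L$ of $M$ inside the ball $S^3 \smallsetminus B$. Then $F_\lambda(L \cup y)$ belongs to $\Hom_{\bar{U}}(P,\one) = \C \varepsilon$, and we define a linear form $h : \calL \to \C$ by
\[
 F_\lambda(L \cup y) = \Delta_{+\lambda}^{\sigma_+} \Delta_{-\lambda}^{\sigma_-} h(y) \cdot \varepsilon.
\]
As in Subsection \ref{Subs:Hennings}, $h$ vanishes on $\frakm \calL$. If $T \subset M$ is any graph, then
\begin{equation}\label{E:h_psi}
 h(\psi(T)) = \rmH(M,T).
\end{equation}
If $T$ is admissible, and if we write $T = \varphi(y)$ as in \eqref{E:pull}, then cutting the $P$-colored edge gives
\begin{equation}\label{E:h_phi}
 \rmH'(M,T) = \calD^{-1-b_1(M)} \rmt_P(\iota \circ \varepsilon) h(y).
\end{equation}
The same formula holds for the graph $T = y \circ \iota$, where $y$ is any graph representing an element of $\calL$.

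\begin{lemma}\label{L:h}
 The form $h$ induces an isomorphism $\calL/\frakm \calL \cong \C$. Furthermore, there exists an even admissible graph $T_1 \subset M$ with $\rmH'(M,T_1) \neq 0$.
\end{lemma}

\begin{proof}
 We adapt the procedure of \cite{DGP18} for turning red components blue. Let $Q$ be an even tilting module on which $\bar{U}$ acts faithfully. For instance, we can take a sum of sufficiently many even tensor powers of $V$, since $\one$ is a $\bar{U}$-subquotient of $V^{\otimes r}$. The adjoint action of $U$ preserves $\bar{U}$, so matrix coefficients define an epimorphism $Q^* \otimes Q \to \bar{U}^*$ in $\calC$. The integral $\lambda \in \bar{U}^*$ is $\bar{U}$-invariant of weight zero. It is killed by $E^{(r)}$ and $F^{(r)}$, because all weights of $\bar{U}^*$ lie between $2 - 2r$ and $2r - 2$. Hence it is $U$-invariant. If $L$ has $\ell$ components, then, since $P$ is projective, $\lambda^{\otimes \ell} \circ \varepsilon$ lifts to a morphism $f : P \to (Q^* \otimes Q)^{\otimes \ell}$ of $\calT$.

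 Now let us take one meridian of each component of $L$, pull it to $\partial B$, cut it open, and color it with $Q$. Attaching $f$ produces an even graph $y \in \calL$. By construction, $F_\lambda(L \cup y)$ is equal to $\varepsilon$ times the value of $F_\lambda$ on the red link formed by $L$ and its meridians. This link presents $S^3$, so $h(y) \neq 0$. The first claim follows from Proposition \ref{P:invertible}, and the second one follows from \eqref{E:h_phi} with $T_1 := y \circ \iota$.
\end{proof}

\subsection{Rational homology spheres}

Chen, Kuppum, and Srinivasan proved the following formula for the empty link \cite{CKS09}. We explain how to obtain the version we need from their argument.

\begin{lemma}\label{L:CKS}
 If $b_1(M) = 0$, and if the components of a link $T \subset M$ are colored with polynomials in $V^2$, then $\rmH(M,T) = |H_1(M;\Z)| \tau(M,T)$.
\end{lemma}

\begin{proof}
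 By a lemma of Ohtsuki \cite{O96}, the connected sum of $M$ with some lens spaces $L(n,1)$ has a surgery presentation with diagonal linking matrix. Both sides of the formula are multiplicative, and for these lens spaces they are equal and non-zero, see Section 3 of \cite{CKS09}. Thus, we can suppose that $L$ has diagonal linking matrix, with framings $n_1,\ldots,n_\ell \neq 0$.

 Resolving the clasp expresses a Whitehead double of a knot, in the Kauffman bracket normalization, as a multiple of the empty link plus a unit times $1 - \zeta^{-4}$ times two parallel copies of the knot. Since $\zeta^4 \neq 1$, we can write $T$ as a combination of unions of $V$-colored Whitehead doubles lying in disjoint solid tori. Therefore, we can suppose that all pairwise linking numbers of $L \cup T$ vanish.

 Lemma 4.2 of \cite{CKS09} says that, if we give one component of such a link framing zero, cut it open, and evaluate the other ones with any ad-invariant linear forms on $\bar{U}$, then we get an element $x \in \C[C]$. Lemma 4.5 of \cite{CKS09} says that, if $v$ is the ribbon element, then every $x \in \C[C]$ and every $n > 0$ satisfy
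 \[
  \frac{\lambda(x v^{\pm n})}{\lambda(v^{\pm 1})} = n \frac{\tr_\Omega(x v^{\pm n})}{\tr_\Omega(v^{\pm 1})},
 \]
 where $\tr_\Omega$ is the quantum trace on $\Omega$. Hence we can replace the red components of $L$ with $\Omega$-colored ones, one at a time, and the $j$-th replacement produces a factor $|n_j|$.
\end{proof}

\begin{proposition}\label{P:b0}
 If $b_1(M) = 0$, then $\Sk(M)$ is locally free of rank one at $\chi_0$.
\end{proposition}

\begin{proof}
 The tangent space of $\calR(M)$ at the trivial representation is $\Hom(\pi_1(M),\sltwo) = 0$, so the local ring of $\calX(M)$ at $\chi_0$ is $\C$. By \eqref{E:T0}, \eqref{E:h_psi}, and Lemma \ref{L:CKS}, we have $h(\psi(T_0)) \neq 0$. Hence $\psi(T_0)$ generates $\calL$ at $\chi_0$. Since $\varphi \circ \psi = 0$, the map $\varphi$ vanishes at $\chi_0$, and we conclude by Lemma \ref{L:cokernel}.
\end{proof}

\subsection{Manifolds with first Betti number one}

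The next result is the key step. It says that a $z$-colored meridian turns the integral into the semisimple Kirby color, and the renormalized invariant into the ordinary one.

\begin{lemma}\label{L:meridian}
 There exists $c' \in \C^*$, depending only on $r$, with the following property. Let $L \cup J \subset S^3$ be a red link, where $J$ is a knot, let $T$ be a graph in its complement, and let $\gamma$ be a small meridian of $J$. Then
 \[
  F'_\lambda(L \cup J \cup T \cup \gamma(z)) = c' F_\lambda(L \cup J(\Omega) \cup T),
 \]
 where $J$ is blue on the right-hand side.
\end{lemma}

\begin{proof}
 Cutting $J$ open, we get from $L \cup J \cup T$ a central element $x \in Z(\bar{U})$. Both sides of the formula are linear functions of $x$, defined on all of $Z(\bar{U})$. If $x$ acts on $V_s$ by the scalar $x_s$, then the right-hand side, without the constant, is
 \[
  R(x) := \sum_{s < r, \ s \text{ odd}} [s]^2 x_s.
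 \]
 To compute the left-hand side $R'(x)$, we use \eqref{E:z} to replace $\gamma(z)$ with two parallel meridians, of colors $\St$ and $\St \cdot (V^2 - 4)$, and we take the modified trace along the first one. The second one multiplies $x$ by $w := S_{r-1}(C)(C^2 - 4)$, where $S_{r-1}(y + y^{-1}) = (y^r - y^{-r})/(y - y^{-1})$. Thus, $R'(x)$ depends only on $xw$. Now $w$ acts by zero on every simple $\bar{U}$-module, so $w \in \frakn$. By \eqref{E:center}, $R'$ vanishes on $\frakn$. So does $R$, and it remains to compare them on $x = C^k$.

 This element is obtained when $J$ is a 0-framed unknot, $L$ is empty, and $T$ consists of $k$ meridians of color $V$. By \eqref{E:S2S1}, we have
 \[
  R'(C^k) = \calD^2 \dim_\C \Hom_{\bar{U}}(\St,\St \otimes W), \qquad W := V^k (V^2 - 4),
 \]
 where the dimension is extended linearly to virtual modules. Since $\St$ is simple and projective, this dimension is the multiplicity of $\St$ in $\St \otimes W$. For an actual module $W$, the product $\St \otimes W$ is filtered by $r$-dimensional Verma modules of highest weights $r - 1 + m$, where $m$ runs over the weights of $W$. Such a module is $\St$ if $r$ divides $m$, and it does not contain $\St$ otherwise. Therefore,
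 \[
  R'(C^k) = \frac{\calD^2}{r} \sum_{s=0}^{r-1} (q^s - q^{-s})^2 (q^s + q^{-s})^k = \frac{2 \calD^2 (q - q^{-1})^2}{r} R(C^k),
 \]
 where the last equality uses the symmetry $s \mapsto r - s$.
\end{proof}

Suppose now $b_1(M) = 1$, and let $\gamma \subset M \smallsetminus T_0$ be a framed knot generating $H_1(M;\Z)$ modulo torsion. Some closed surface has intersection number one with $\gamma$, so the meridian of $\gamma$ is null-homologous in $M \smallsetminus \gamma$. Hence surgery along $\gamma$ produces a manifold $M'$ with $H_1(M';\Z) \cong \Tor H_1(M;\Z)$. Let $L'$ present $M'$, and let $J \subset M'$ be the dual knot. Then $L' \cup J$ presents $M$, and $\gamma$ is a meridian of $J$. The linking matrices of $L'$ and $L' \cup J$ have the same $\sigma_\pm$, because the first one is non-degenerate and the second one is not. Lemmas \ref{L:meridian} and \ref{L:CKS} give
\begin{equation}\label{E:residue}
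 \begin{aligned}
  \rmH'(M,T_0 \cup \gamma(z)) &= c' \calD^{-2} \rmH(M',T_0 \cup J(\Omega)) \\
  &= c' \calD^{-2} \left| \Tor H_1(M;\Z) \right| \tau(M,T_0) \neq 0.
 \end{aligned}
\end{equation}

\begin{proposition}\label{P:b1}
 If $b_1(M) = 1$, then $\Sk(M)$ is locally free of rank one at $\chi_0$, with basis $T_0$.
\end{proposition}

\begin{proof}
 We use \eqref{E:pull} to write $z_\gamma \cdot T_0 = T_0 \cup \gamma(z) = \varphi(y)$. By \eqref{E:h_phi} and \eqref{E:residue} we have $h(y) \neq 0$, so $\calL = \C y + \frakm \calL$. Since $z_\gamma \in \frakm$, we get $\varphi(\calL) \subset \frakm \Sk(M)$. By Proposition \ref{P:invertible} and Lemma \ref{L:cokernel}, $\Sk(M)$ is finitely generated, and its fiber at $\chi_0$ is spanned by $T_0$. By Nakayama's lemma, $T_0$ generates $\Sk(M)$ near $\chi_0$.

 Next, we show that $\calX(M)$ is a smooth curve near $\chi_0$. A deformation of the trivial representation over a local Artinian $\C$-algebra has torsion-free nilpotent image. A finitely generated torsion-free nilpotent group with first Betti number at most one is cyclic, so the deformation factors through $\pi_1(M) \to \Z$. This means that the closed immersion $G = \Hom(\Z,G) \to \calR(M)$ is an isomorphism near the trivial representation. The support of its ideal is closed, $G$-stable, and misses this fixed point, so it is removed by inverting an invariant function which does not vanish at $\chi_0$. Thus, $\calX(M)$ agrees near $\chi_0$ with the affine line $G /\!\!/ G$.

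 By Proposition \ref{P:non-central}, $\Sk(M)$ is non-zero at all nearby points of this line, so $T_0$ has no annihilator in the local ring at $\chi_0$.
\end{proof}

\subsection{CGP invariants as skein functionals}

Linear forms like the following ones were constructed by Detcherry \cite{De}. We give a proof in our conventions.

\begin{lemma}\label{L:N_omega}
 For every $\omega \in H^1(M;\C)$ with $\rho_\omega$ non-central there is a linear form $\rmN_\omega$ on $\Sk(M)$ such that:
 \begin{enumerate}
  \item $\rmN_\omega(T) = \rmN(M,T,\omega)$ for every even graph $T$;
  \item $\rmN_\omega(f \cdot T) = f(\rho_\omega) \rmN_\omega(T)$ for all $f \in \calO(\calX(M))$ and $T \in \Sk(M)$;
  \item $\rmN_\omega(T)$ is holomorphic in $\omega$ for every $T \in \Sk(M)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Let $L$ be a computable presentation, labeled with Kirby colors. If every color of $T \subset S^3 \smallsetminus L$ is even or odd, let $o(T)$ be the number of crossings between two odd edges in a diagram of $T$, and set
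 \[
  \rmN_\omega(T) := (-1)^{o(T)} c_L F'_{\calC^H}(L \cup T).
 \]
 The sign compensates for the difference between the braidings of $\calC$ and $\calC^H$, so this defines a linear form on the skein module of $S^3 \smallsetminus L$.

 Let $\sigma \in \calC^H$ be the one-dimensional module of weight $r$. It braids with a module of degree $\beta$ by the scalar $e^{\pi i \beta}$, and $V \otimes \sigma$ has degree zero. Let $T$ be a $V$-colored oriented link, and let $T^\sigma$ be the same link colored with $V \otimes \sigma$. Passing from $T$ to $T^\sigma$ produces a factor $-1$ for every crossing of $T$ with itself, and a total factor $e^{2\pi i \omega(T)}$ for the crossings with $L$. Therefore
 \[
  \rmN_\omega(T) = e^{-2\pi i \omega(T)} \rmN(M,T^\sigma,\omega).
 \]
 The right-hand side is invariant under isotopy in $M$ and independent of $L$. Hence $\rmN_\omega$ is well defined on $\Sk(M)$, and it satisfies (1) and (3).

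 Finally, $\rmT_r(V) = \sigma + \sigma^{-1}$ in the Grothendieck ring of $\calC^H$. Adding a knot $\gamma$ with this color multiplies $\rmN_\omega(T)$ by $e^{2\pi i \omega(\gamma)} + e^{-2\pi i \omega(\gamma)}$, because the signs produced by crossings of $\sigma^{\pm 1}$ with odd edges cancel the change in $(-1)^{o(T)}$. This proves (2).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T:CGP}]
 Suppose $b_1(M) \geq 2$. For every $T \in \Sk(M)$, the function $\omega \mapsto \rmN_\omega(T)$ is holomorphic on a punctured neighborhood of zero in $H^1(M;\C) \cong \C^{b_1(M)}$. By Hartogs' theorem it extends to zero. This defines a linear form $\rmN_0$, which vanishes on $\frakm \Sk(M)$ by Lemma \ref{L:N_omega}. If $T$ is even and admissible, then $\rmN(M,T,\omega)$ is defined and continuous at $\omega = 0$, so Theorem \ref{T:DGP} gives
 \[
  \rmN_0(T) = \rmN(M,T,0) = \rmH'(M,T).
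 \]
 For the graph $T_1$ of Lemma \ref{L:h} we get $\rmN_0(T_1) \neq 0$, while $\tau(M,T_1) = 0$. Since $\tau(M,T_0) \neq 0$, the two forms are linearly independent. On the other hand, Lemmas \ref{L:cokernel} and \ref{L:h} give an exact sequence
 \[
  \C \cong \calL/\frakm \calL \to \Sk(M)/\frakm \Sk(M) \to \C \to 0,
 \]
 so the fiber has dimension at most two. This proves (1).

 Suppose $b_1(M) = 1$, and let $\gamma$ be as in \eqref{E:residue}. We have $z_\gamma(\rho_{t\omega}) = -4 \sin^2(2\pi t)$, and $T_0 \cup \gamma(z)$ is a combination of even admissible graphs. By Lemma \ref{L:N_omega} and Theorem \ref{T:DGP}, we get
 \[
  \lim_{t \to 0} -4 \sin^2(2\pi t) \rmN_{t\omega}(T_0) = \lim_{t \to 0} \rmN(M,T_0 \cup \gamma(z),t\omega) = \rmH'(M,T_0 \cup \gamma(z)).
 \]
 By \eqref{E:residue}, this proves (2) for $T_0$, with $c = -c'/(4\calD^2)$. For arbitrary $T$, Proposition \ref{P:b1} gives $f_1 \cdot T = f_2 \cdot T_0$ for some functions with $f_1(\chi_0) \neq 0$. Passing from $T_0$ to $T$ then multiplies both sides of the formula by $f_2(\chi_0)/f_1(\chi_0)$.
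\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
 Finite generation follows from Proposition \ref{P:invertible} and Lemma \ref{L:cokernel}, and (1) follows from Propositions \ref{P:invertible} and \ref{P:non-central}. At $\chi_0$, claim (2) is given by Propositions \ref{P:b0} and \ref{P:b1}, and claim (3) is given by Theorem \ref{T:CGP}. The action of $H^1(M;\Z/2\Z)$ extends them to all central characters.

 Finally, suppose $b_1(M) \geq 2$ and $\calX(M)$ is normal at $\chi_0$. The characters of the representations $\rho_\omega$ show that $\calX(M)$ has dimension at least two at $\chi_0$, so it has depth at least two at every central character $\chi$. Then $\Hom(\C_\chi,\calL) = \mathrm{Ext}^1(\C_\chi,\calL) = 0$, where $\C_\chi$ is the residue field. The kernel of $\varphi$ is supported at central characters, so the first equality implies that $\varphi$ is injective. The second one implies that the projection onto $\coker \varphi$ splits.
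\end{proof}

\begin{proof}[Proof of Corollary \ref{C:finite}]
 If $\calX(M)$ is finite, then $b_1(M) = 0$, and an invertible module over an Artinian ring is free of rank one. If the skein module over $\Q[A^{\pm 1}]$ is finitely generated, then its specialization at $A = -1$, which is $\calO(\calX(M))$ \cite{PS00}, is finite-dimensional. Furthermore, its rank equals the dimension of its specialization at $e^{\pi i/r}$ for all but finitely many $r$.
\end{proof}

\begin{remark}\label{R:checks}
 Since claim (3) of Theorem \ref{T:main} contradicts \cite{K25}, we add three comments.

 First, Theorem 1.2 of \cite{K25} states that the natural map $\Sk(M) \to \bbS(M^\circ)$ is injective. Under the identification of Proposition \ref{P:invertible}, this map is $\psi$. Every morphism from $P$ to the semisimple module $\bbS(M^\circ)$ kills the image of $\iota$, so $\psi \circ \varphi = 0$. Hence, at our roots of unity, $\psi$ vanishes at every non-central character.

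 Second, the lower bound in claim (3) can be confirmed without CGP invariants. If the fiber at $\chi_0$ had dimension one, then the localization of $\Sk(M)$ at $\chi_0$ would be a quotient of the local ring. Its maximal ideal would be the image of $\varphi$, which is principal, so its support would have dimension at most one. This contradicts claim (1) when $b_1(M) \geq 2$.

 Third, for the 3-torus the failure is visible in known values. Let $\gamma$ be a $V$-colored coordinate circle. Up to normalization, $\tau$ and $\rmN_\omega$ are traces on state spaces of the torus. The eigenvalues of $\gamma$ are $q^s + q^{-s}$, for odd $s < r$, in the first case, and $q^{\beta + 2k} + q^{-\beta - 2k}$, for $0 \leq k < r$ and for some $\beta$ determined by $\omega$, in the second one. Thus, the ratio between the values of $\gamma$ and of the empty link is $-2/(r-1)$ for $\tau$, and it is $0$ for $\rmN_\omega$ with $\omega$ generic. If the fiber at $\chi_0$ had dimension one, both ratios would be values of a single function regular at $\chi_0$.
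\end{remark}

\appendix

\section{Skein modules of handlebodies}

The following fact is well known for generic $q$. We include a proof which is valid at roots of unity.

\begin{proposition}\label{P:handlebody}
 If $Y$ is a marked handlebody, then $\Sk(Y;X) \to \Hom_U(X,\bbS(Y))$ is an isomorphism for every $X \in \calT$.
\end{proposition}

\begin{proof}
 We can suppose that $X = V^{\otimes m}$, and that $Y = S \times I$ for a surface $S$ with one marked boundary arc. We use a spin structure to pass to the unoriented diagrams of \cite{L18}. A crossingless diagram in $S$ is \textit{reduced} if it has no contractible circle and no arc parallel to the marking. Let $\bbS_k \subset \bbS(Y)$ be the submodule spanned by stated diagrams with at most $k$ endpoints. By L\^e's basis theorem \cite{L18}, $\bbS_k$ has a basis given by reduced diagrams with at most $k$ endpoints and increasing states.

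 The quotient of $V^{\otimes k}$ by the images of all cups is the dual Weyl module $\nabla(k)$, which has dimension $k+1$. A reduced diagram $D$ with $k$ endpoints defines a morphism $V^{\otimes k} \to \bbS_k/\bbS_{k-1}$ which factors through $\nabla(k)$. Since there are $k+1$ increasing states, the basis theorem gives
 \[
  \bbS_k/\bbS_{k-1} \cong \bigoplus_D \nabla(k).
 \]
 The space $\Hom_U(V^{\otimes m},\nabla(k))$ is a cell module of the Temperley-Lieb algebra, see \cite{AST18}. It has a basis given by the planar diagrams $e$ from $m$ points to $k$ points which contain no cup. Therefore, the elements $D \circ e$ lift a basis of $\Hom_U(V^{\otimes m},\bbS_k/\bbS_{k-1})$. By induction on $k$, all these elements together form a basis of $\Hom_U(V^{\otimes m},\bbS(Y))$. On the other hand, every crossingless diagram with $m$ endpoints and no contractible circle is of the form $D \circ e$, and these diagrams span $\Sk(Y;V^{\otimes m})$. Thus, our map sends a spanning family to a basis.
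\end{proof}

\end{document}
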